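\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\dif}{\mathrm{d}}

\title{Regenerative walks as rough paths:\\ a short proof of convergence and area anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Lopusanschi and Orenshtein that a regenerative process with bounded jumps converges, in the H\"older rough path topology, to a Brownian motion with a linear area correction. The proof uses no rough version of Donsker's theorem, no limit theorem on Lie groups and no renewal estimate. One moment bound, taken in a clock that gives each regeneration interval unit length, yields both tightness and the limiting area. A moment of order $2p$ for the regeneration intervals gives every H\"older exponent below $\frac12-\frac1{2p}$, which includes the original range.
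\end{abstract}

\section{Introduction}\label{sec:intro}

In Lyons' theory of rough paths \cite{Lyo98}, a signal of Brownian regularity is recorded together with its signed area. Solutions of differential equations are continuous functions of this pair, though not of the signal alone. An invariance principle for the pair therefore carries over to equations driven by the process.

Lopusanschi and Orenshtein \cite[Theorem 3.3]{LO21} proved such a principle for processes with bounded jumps and a regeneration structure. The main examples are ballistic random walks in random environment. The limiting area is L\'evy's area plus a deterministic term $t\Gamma$, the \emph{area anomaly}, which produces an additional drift in approximations of Wong--Zakai type \cite{Kel16}. We prove their theorem, in the slightly stronger form of Theorem \ref{thm:main}, from textbook results of probability.

The proof in \cite{LO21} follows a scheme of Lopusanschi and Simon \cite{LS16,LS17}. It starts from the rough Donsker theorem of Breuillard, Friz and Huesmann \cite{BFH09}, which in turn rests on the central limit theorem for nilpotent Lie groups and on a moment computation for polynomials on the group. The areas of the regeneration intervals are then added, the interval straddling a given time is estimated, and a Kolmogorov bound is derived between deterministic times, where the number of intervals is random. Orenshtein \cite{Ore21} later weakened the moment assumption by working in the $p$-variation topology, which is weaker than the H\"older one. He uses a $p$-variation rough Donsker theorem and the key renewal theorem. For related invariance principles without regenerations, see \cite{DOP21,BBOS26}.

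Two observations remove these ingredients. First, we do not discard the path between regenerations. We run it faster, so that each regeneration interval takes one unit of time. In this clock the Kolmogorov bound involves a deterministic number of i.i.d.\ pieces. Going back to the original clock only slows the path down, and this cannot increase its H\"older norm. Second, the same bound identifies the limit. Cut the path into $m$ long stretches. Its area is that of the inscribed polygon plus the $m$ independent areas of the stretches. After rescaling, the bound shows that the sum of the latter has variance $O(1/m)$. Its mean is the anomaly, and the area of the polygon becomes a Riemann sum for L\'evy's area.

Several ideas are borrowed. The decomposition of the area over regeneration intervals comes from \cite{LS16,LS17,LO21}. Bounding iterated sums by Burkholder's inequality is standard, see for instance \cite{KM16}. Random time changes are classical in renewal limit theorems \cite{Bil99}, and our first observation is a H\"older counterpart of the remark, used in \cite{Ore21}, that at most $n$ regenerations occur by time $n$. The second combines L\'evy's construction of the area from inscribed polygons \cite{Lev40} with the usual passage through Riemann sums in limit theorems for stochastic integrals \cite{KP91}. It is close in spirit to the classification of local square-integrable lifts in \cite{CF26}. No result of these works on rough paths or stochastic integrals is used in the proof.

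\subsection{Structure of the paper}
Section \ref{sec:basics} fixes the notation and states the two classical inequalities that we need. Section \ref{sec:result} contains the theorem. Sections \ref{sec:simple} and \ref{sec:applications} record some consequences and are not needed for the proof, which is given in Section \ref{sec:proof}.

\section{Basic notions and classical tools}\label{sec:basics}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $|U|_{L^r}=(\E|U|^r)^{1/r}$, and $y_{s,t}=y_t-y_s$. For $x,y\in\R^d$ let $x\wedge y=\frac12(x\otimes y-y\otimes x)$, so that $|x\wedge y|\le|x||y|$.

\begin{defn}[The group $G^2(\R^d)$]
The elements of $G^2(\R^d)$ are the pairs $(x,a)$, where $x\in\R^d$ and $a$ is an antisymmetric $d\times d$ matrix. The product, the dilations and the norm are
\[
(x,a)(y,b)=(x+y,\,a+b+x\wedge y),\qquad
\delta_\lambda(x,a)=(\lambda x,\lambda^2a),\qquad
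\|(x,a)\|=\max\{|x|,|a|^{1/2}\}.
\]
\end{defn}

The norm is subadditive, because $r^2+r'^2+rr'\le(r+r')^2$ for $r,r'\ge0$. Since also $(x,a)^{-1}=(-x,-a)$, the formula $\mathbf d(g,h)=\|g^{-1}h\|$ defines a metric.

The \emph{area} and the \emph{lift} of a piecewise linear path $y$ in $\R^d$ are
\[
A_{s,t}(y)=\int_s^t y_{s,u}\wedge\dif y_u,\qquad \by_{s,t}=(y_{s,t},A_{s,t}(y)).
\]
They do not depend on the parametrization of the arc $y|_{[s,t]}$, and directly from the definition
\begin{equation}\label{eq:length}
\|\by_{s,t}\|\le\text{length of }y|_{[s,t]}.
\end{equation}
Splitting the integral at times $t_0\le\dots\le t_m$ gives Chen's relation
\begin{equation}\label{eq:chen}
A_{t_0,t_m}(y)=\sum_{i=1}^m A_{t_{i-1},t_i}(y)+\sum_{i=1}^m y_{t_0,t_{i-1}}\wedge y_{t_{i-1},t_i}.
\end{equation}
In particular $\by_{s,t}=\by_{s,u}\by_{u,t}$, and so $\|\by_{s,t}\|\le\|\by_{s,u}\|+\|\by_{u,t}\|$, for $s\le u\le t$.

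\begin{defn}[H\"older topology]
For paths $\bx,\by:[0,T]\to G^2(\R^d)$ started at the identity, put $\bx_{s,t}=\bx_s^{-1}\bx_t$ and
\[
\|\bx\|_\alpha=\sup_{s<t}\frac{\|\bx_{s,t}\|}{(t-s)^\alpha},\qquad
\mathbf d_\alpha(\bx,\by)=\sup_{s<t}\frac{\mathbf d(\bx_{s,t},\by_{s,t})}{(t-s)^\alpha}.
\]
The space $\mathcal C^\alpha([0,T],G^2(\R^d))$ is $\{\|\bx\|_\alpha<\infty\}$ with the metric $\mathbf d_\alpha$. For $\frac13<\alpha<\frac12$ its elements are the $\alpha$-H\"older rough paths.
\end{defn}

For $0<\alpha<\beta$ and $R<\infty$,
\begin{equation}\label{eq:compact}
\{\|\bx\|_\beta\le R\}\quad\text{is compact for }\mathbf d_\alpha.
\end{equation}
Indeed, this set is compact for $\mathbf d_0$ by the Arzel\`a--Ascoli theorem, and on it $\mathbf d_\alpha\le(2R)^{\alpha/\beta}\mathbf d_0^{1-\alpha/\beta}$. All the laws that we consider live on the union of these sets over $R$. This union is separable, so laws on it are determined by their finite-dimensional marginals.

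Let $B$ be a Brownian motion with covariance matrix $M$, possibly singular. Its \emph{L\'evy area} is the It\^o integral
\begin{equation}\label{eq:levy}
\mathcal A_t(B)=\int_0^tB_u\wedge\dif B_u
=\lim_{m\to\infty}\sum_{i=1}^mB_{t_{i-1}}\wedge B_{t_{i-1},t_i}\quad\text{in }L^2,\qquad t_i=it/m.
\end{equation}

\begin{rem}\label{rem:coordinates}
The map $(x,a)\mapsto(x,a+\frac12x\otimes x)$ turns our coordinates into those of \cite{LO21}, where the second level is the full iterated integral. The It\^o--Stratonovich correction is a symmetric matrix, so it does not affect the area. Hence the increments of $(B_t,\mathcal A_t(B)+t\Gamma)$ become $(B_{s,t},\mathcal S_{s,t}+(t-s)\Gamma)$, where $\mathcal S_{s,t}=\int_s^tB_{s,u}\otimes\circ\,\dif B_u$. The H\"older topology is the same if one uses the Carnot--Carath\'eodory norm, or the H\"older norms of the two levels separately \cite[Chapters 7 and 8]{FV10}.
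\end{rem}

Besides the strong law of large numbers, the central limit theorem in $\R^d$ and the basic theory of weak convergence \cite{Bil99}, we use the following two inequalities. The first is Burkholder's square function inequality followed by the triangle inequality in $L^{r/2}$.

\begin{fact}[Burkholder \cite{Bur73}]\label{fact:B}
Let $r\ge2$ and let $D_1,\dots,D_n$ be martingale differences in $\R^\ell$. Then
\[
|D_1+\dots+D_n|_{L^r}\le C_{r,\ell}\,\sqrt n\,\max_k|D_k|_{L^r}.
\]
\end{fact}

\begin{fact}[Kolmogorov, see {\cite[Appendix A]{FV10}}]\label{fact:K}
Let $p>1$ and $0<\beta<\frac12-\frac1{2p}$. Let $(z_t)_{0\le t\le T}$ be a continuous process in a Polish metric space, with $\E[\mathbf d(z_s,z_t)^{2p}]\le c|t-s|^p$ for all $s,t$. Then its H\"older constant $H=\sup_{s<t}\mathbf d(z_s,z_t)/(t-s)^\beta$ satisfies $\E[H^{2p}]\le C_{p,\beta,T}\,c$.
\end{fact}

\section{Main result}\label{sec:result}

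Given a sequence $X=(X_n)_{n\ge0}$ in $\R^d$, let $X^{(1)}$ be its linear interpolation. We denote by $\iota^{(N)}(X)$ the lift of the rescaled path $t\mapsto N^{-1/2}X^{(1)}_{Nt}$.

\begin{defn}
Almost surely finite random integers $0=\tau_0<\tau_1<\tau_2<\cdots$ form a \emph{regeneration structure} for a process $X$ if the pieces
\[
\Big(\tau_{k+1}-\tau_k,\ (X_{\tau_k,\tau_k+j})_{0\le j\le\tau_{k+1}-\tau_k}\Big),\qquad k\ge0,
\]
are independent, and those with $k\ge1$ are identically distributed.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a process in $\R^d$ with a regeneration structure and with $|X_{n+1}-X_n|\le K$ almost surely. Suppose that $\E[(\tau_2-\tau_1)^{2p}]<\infty$ for some real $p\ge2$. Put $\mu=\E[\tau_2-\tau_1]$ and
\[
v=\frac{\E[X_{\tau_1,\tau_2}]}{\mu},\qquad \bar X_n=X_n-nv,\qquad
M=\frac{\E[\bar X_{\tau_1,\tau_2}\otimes\bar X_{\tau_1,\tau_2}]}{\mu},\qquad
\Gamma=\frac{\E[A_{\tau_1,\tau_2}(\bar X^{(1)})]}{\mu}.
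\]
Let $B$ be a Brownian motion with covariance matrix $M$. Then for all $T>0$ and $0<\alpha<\frac12-\frac1{2p}$,
\[
\iota^{(N)}(\bar X)\ \Rightarrow\ \big(B_t,\ \mathcal A_t(B)+t\Gamma\big)_{0\le t\le T}
\qquad\text{in }\mathcal C^\alpha([0,T],G^2(\R^d)).
\]
If $\tau_2-\tau_1$ has moments of all orders, every $\alpha<\frac12$ is therefore allowed.
\end{thm}

\begin{rem}
By Remark \ref{rem:coordinates}, this contains \cite[Theorem 3.3]{LO21}. That theorem asserts the same convergence for $p\ge4$ and $\frac13<\alpha<\frac12-\frac1{2p^*}$, where $p^*=\min\{\lfloor p\rfloor,2\lfloor p/2\rfloor\}\le p$. It also assumes a law of large numbers for $X$, an invariance principle for $\bar X$ and a moment of $\tau_1$, none of which we need. We do not claim that our range of $\alpha$ is optimal for bounded jumps.
\end{rem}

\section{Simple applications}\label{sec:simple}

\subsection{Independent steps \cite{BFH09}}
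Let $X$ have centered i.i.d.\ steps in $L^{2p}$, and take $\tau_k=k$. A segment has no area, so $\Gamma=0$. The steps need not be bounded here. In Section \ref{sec:proof} the constant $2K$ serves only to bound the speed on a single regeneration interval, and on $[k,k+1]$ it can be replaced by $|X_{k+1}-X_k|$. The proof thus also yields the rough Donsker theorem \cite[Theorem 1]{BFH09}, in the known range $\alpha<\frac12-\frac1{2p}$ (see \cite{CFKMZ19}).

\subsection{Rotating drift \cite{LS16}}
Identify $\R^2$ with $\mathbb C$ and let $X_n-X_{n-1}=i^n\zeta_n$, where the $\zeta_n$ are i.i.d.\ signs with mean $\rho$. With $\tau_k=4k$ we get $v=0$ and $M=\frac12(1-\rho^2)I$. By \eqref{eq:chen} and independence, the mean area of four steps is the area of the mean path, a counterclockwise square of side $|\rho|$. Hence $\Gamma^{1,2}=-\Gamma^{2,1}=\rho^2/4$.

\section{Applications to random environments}\label{sec:applications}

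Both examples are taken from \cite[Section 5.1]{LO21}. They concern nearest-neighbor walks in i.i.d.\ environments on $\mathbb Z^d$, $d\ge2$, under the annealed law, with the regeneration times of Sznitman and Zerner \cite{SZ99}.

If the environment is uniformly elliptic and satisfies Sznitman's condition $(T')$, then $\tau_2-\tau_1$ has all moments \cite{Szn02}. Theorem \ref{thm:main} then applies for every $\alpha<\frac12$.

Consider next a Dirichlet environment with weights $(w_e)_{|e|=1}$ such that $\sum_{j=1}^d|w_{e_j}-w_{-e_j}|>1$. Here $\tau_2-\tau_1$ has all moments of order less than $\kappa=2\sum_ew_e-\max_e(w_e+w_{-e})$, see \cite{ST17}. For $\kappa>6$ we obtain rough path convergence for all $\frac13<\alpha<\frac12-\frac1\kappa$. The corresponding result in \cite{LO21} requires $\kappa>8$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the change of clock. Write $Y=\bar X^{(1)}$ and $\bX^N=\iota^{(N)}(\bar X)$, so that $\bX^N_{s,t}=\delta_{N^{-1/2}}\bY_{Ns,Nt}$. Since $|v|\le K$, the speed of $Y$ is at most $2K$. Let $\sigma:[0,\infty)\to[\tau_1,\infty)$ be the linear interpolation of $\sigma(k)=\tau_{k+1}$, $k\ge0$. Its slope on $[k-1,k]$ is
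\[
L_k=\tau_{k+1}-\tau_k\ge1.
\]
Define
\[
Z_u=Y_{\sigma(u)},\qquad\text{whose lift is}\qquad\bZ_{u,w}=\bY_{\sigma(u),\sigma(w)}.
\]
The variables $(\xi_k,a_k):=\bZ_{k-1,k}$, $k\ge1$, are i.i.d. By \eqref{eq:length} their norms are at most $2KL_k$, so $\xi_k\in L^{2p}$ and $a_k\in L^p$. The definitions of $v$, $M$ and $\Gamma$ read
\[
\E[\xi_k]=0,\qquad\E[\xi_k\otimes\xi_k]=\mu M,\qquad\E[a_k]=\mu\Gamma.
\]
Increments of $\bZ$ between integers are products of these variables. They are therefore stationary, and independent over non-overlapping intervals.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are three steps:
\begin{itemize}
\item A moment bound for $\bZ$.
\item Tightness of $(\bX^N)$, by slowing $\bZ$ down.
\item Identification of the limit, again from the moment bound.
\end{itemize}
The letter $C$ denotes deterministic constants that do not depend on $N$, $n$, $m$ or the time variables.

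\medskip
\textbf{Step 1:} We show that for all integers $n\ge0$ and all real $0\le u\le w$,
\begin{equation}\label{eq:moment}
\E[A_{0,n}(Z)]=n\mu\Gamma\qquad\text{and}\qquad\E\big[\|\bZ_{u,w}\|^{2p}\big]\le C(w-u)^p.
\end{equation}
By \eqref{eq:chen},
\[
Z_{0,n}=\sum_{k=1}^n\xi_k,\qquad A_{0,n}(Z)=\sum_{k=1}^na_k+\sum_{k=1}^nZ_{0,k-1}\wedge\xi_k.
\]
Both $\xi_k$ and $Z_{0,k-1}\wedge\xi_k$ are martingale differences in the filtration of $(\xi_k)$, which proves the formula for the mean. Fact \ref{fact:B} gives $|Z_{0,n}|_{L^{2p}}\le C\sqrt n$. By the Cauchy--Schwarz inequality, $|Z_{0,k-1}\wedge\xi_k|_{L^p}\le C\sqrt n$ for $k\le n$. Using Fact \ref{fact:B} once more, and the triangle inequality for $\sum a_k$, we get $|A_{0,n}(Z)|_{L^p}\le Cn$. By stationarity, the bound in \eqref{eq:moment} holds when $u$ and $w$ are integers.

It also holds when $u$ and $w$ lie in one interval $[k-1,k]$, since then \eqref{eq:length} gives
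\[
\|\bZ_{u,w}\|\le2KL_k(w-u)\le2KL_k(w-u)^{1/2}.
\]
Every interval splits into at most three intervals of these two kinds, so subadditivity proves \eqref{eq:moment}.

\medskip
\textbf{Step 2:} Fix $\beta$ with $\alpha<\beta<\frac12-\frac1{2p}$. By \eqref{eq:moment}, Fact \ref{fact:K} applies to $t\mapsto\delta_{N^{-1/2}}\bZ_{0,Nt}$ with a constant $c$ independent of $N$. Hence there are random variables $H_N$, bounded in $L^{2p}$, such that
\[
N^{-1/2}\|\bZ_{u,w}\|\le H_N\Big(\frac{w-u}N\Big)^\beta,\qquad0\le u\le w\le NT.
\]
Let $0\le s<t\le T$. If $Ns\ge\tau_1$, write $Ns=\sigma(u)$ and $Nt=\sigma(w)$. The slope of $\sigma$ is at least one, so $w-u\le N(t-s)$ and $w\le NT$. Therefore
\[
\|\bX^N_{s,t}\|=N^{-1/2}\|\bZ_{u,w}\|\le H_N(t-s)^\beta.
\]
If $Nt\le\tau_1$, then \eqref{eq:length} gives $\|\bX^N_{s,t}\|\le2K\sqrt N(t-s)\le2K\sqrt{\tau_1}\,(t-s)^{1/2}$. In the remaining case we split $[s,t]$ at $\tau_1/N$. Altogether,
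\[
\|\bX^N\|_\beta\le H_N+2K\sqrt{\tau_1}\,T^{1/2-\beta}.
\]
The right-hand side is a tight sequence of real random variables. By \eqref{eq:compact}, the sequence $(\bX^N)$ is tight in $\mathcal C^\alpha([0,T],G^2(\R^d))$.

\medskip
\textbf{Step 3:} Suppose that $\bX^N\Rightarrow\bW$ along a subsequence, and write $\bW_t=(W_t,V_t)$. By Prokhorov's theorem, it remains to show that $W$ is a Brownian motion with covariance matrix $M$ and that $V_t=\mathcal A_t(W)+t\Gamma$. Limits in $N$ are taken along this subsequence.

For $0\le t<T$ let $n(t)=\lfloor Nt/\mu\rfloor$. By the strong law of large numbers, $\sigma(n(t))/N\to t$ almost surely. In particular, this time lies in $[0,T]$ with probability tending to one. The map $(\bx,s,t)\mapsto\bx_{s,t}$ is continuous, so Slutsky's theorem gives
\begin{equation}\label{eq:fdd}
\delta_{N^{-1/2}}\bZ_{n(s),n(t)}=\bX^N_{\sigma(n(s))/N,\ \sigma(n(t))/N}\ \Rightarrow\ \bW_{s,t},
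\end{equation}
jointly for any finite family of pairs $0\le s\le t<T$.

The first level of the left-hand side is $N^{-1/2}\sum_{n(s)<k\le n(t)}\xi_k$. By the central limit theorem, $W$ has independent centered Gaussian increments with covariance $(t-s)M$. Being continuous, it is a Brownian motion with covariance matrix $M$.

For the second level, fix $t<T$ and $m\ge1$, and put $t_i=it/m$ and $n_i=n(t_i)$. By \eqref{eq:chen},
\[
\frac1N\Big(A_{0,n_m}(Z)-n_m\mu\Gamma-\sum_{i=1}^mZ_{0,n_{i-1}}\wedge Z_{n_{i-1},n_i}\Big)
=\frac1N\sum_{i=1}^m\Big(A_{n_{i-1},n_i}(Z)-(n_i-n_{i-1})\mu\Gamma\Big).
\]
The summands on the right are independent. By \eqref{eq:moment} and $p\ge2$, they are centered and have second moments at most $C(n_i-n_{i-1})^2$. The second moment of the right-hand side is thus at most $CN^{-2}\sum_i(n_i-n_{i-1})^2$, which tends to $Ct^2/(\mu^2m)$ as $N\to\infty$. The left-hand side converges in law by \eqref{eq:fdd}, and Fatou's lemma for convergence in law gives
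\[
\E\bigg[\Big|V_t-t\Gamma-\sum_{i=1}^mW_{t_{i-1}}\wedge W_{t_{i-1},t_i}\Big|^2\bigg]\le\frac Cm.
\]
Let $m\to\infty$. By \eqref{eq:levy}, $V_t=\mathcal A_t(W)+t\Gamma$ almost surely. Both sides are continuous in $t$, so almost surely they agree on all of $[0,T]$.
\end{proof}

\end{document}
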